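\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\bv}{{\bf v}}
\newcommand{\be}{{\bf e}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\huge \bf Characterization of the Two-Dimensional}

\medskip
\centerline{\huge \bf $k$-Fold Translative Tiles}

\vspace{1cm}
\centerline{\begin{minipage}{12.5cm}
{\bf Abstract.} Since Fedorov's work of 1885, the convex lattice tiles of the plane have been known. Yang and Zong determined the convex domains which admit a $k$-fold translative tiling for $k\le 5$. This paper determines them for every $k$. The multiplicities of the translative tilings by a convex domain are exactly the sums of the multiplicities of its lattice tilings, and the latter are given by an explicit formula. In particular, the least translative multiplicity always equals the least lattice multiplicity. We list all six-, seven- and eight-fold translative tiles. We also show that every $k$-fold translative tile is a $k$-fold lattice tile when $k\le 19$, and that this fails for $k=20$.
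\end{minipage}}

\vspace{1cm}
\noindent
{\Large\bf 1. Introduction}

\bigskip\noindent
In 1885, Fedorov \cite{fedo} identified the parallelograms and the centrally symmetric hexagons as the convex lattice tiles of the plane. Giving up the lattice produces nothing new: by a theorem of Venkov \cite{venk} and McMullen \cite{mcmu}, {\it a convex body which tiles $\E^n$ by translations also tiles it by a lattice}. This paper is about the corresponding question for multiple tilings of the plane, a subject which goes back to Furtw\"angler \cite{furt}.

Let $D$ be a convex domain, that is, a compact convex subset of $\E^2$ with interior points. Let $X$ be a discrete multiset, so that each bounded set contains finitely many of its points, counted with multiplicity. We say that $D+X$ is a {\it $k$-fold translative tiling}, and that $D$ is a {\it $k$-fold translative tile}, if each point outside $\partial(D)+X$ lies in exactly $k\ge 1$ of the translates. When $X$ is a lattice we speak of a {\it $k$-fold lattice tiling} and a {\it $k$-fold lattice tile}, and we call $k$ a {\it lattice multiplicity} of $D$. The least $k$ for which $D$ is a $k$-fold translative tile is denoted by $\tau(D)$, and the least lattice multiplicity by $\tau^*(D)$. Either is $\infty$ if no such tiling exists.

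In 1994, Bolle \cite{boll} gave a criterion for a polygon and a lattice to form a multiple tiling. In 2000, Kolountzakis \cite{kolo} showed that {\it in a multiple tiling by a convex polygon other than a parallelogram, $X$ is a finite union of translated lattices}. In 2018, Liu \cite{liu} strengthened this to periodicity. Liu \cite{liu} and Yang \cite{yang} also proved, independently, that {\it $\tau(D)<\infty$ implies $\tau^*(D)<\infty$}. Their theorem allows the multiplicity to change, and it is remarked in \cite{yang} that very little is known about how $\tau$ and $\tau^*$ are related.

For a prescribed multiplicity, Yang and Zong \cite{yz1,yz2} proved that {\it $\tau(D)\ge 5$ unless $D$ is one of Fedorov's tiles}. Zong \cite{zong5} found the five-fold lattice tiles, and Yang and Zong \cite{yz3} proved that {\it the five-fold translative tiles are the same: Fedorov's tiles, two classes of octagons and one class of decagons}. Later, Zong \cite{zong6,zong56} gave a list of six-fold lattice tiles (see Remark 1). To our knowledge, the $k$-fold translative tiles have not been determined for any $k\ge 6$.

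\medskip
To state the general answer, let $P$ be a centrally symmetric convex $2m$-gon with center ${\bf o}$, where $m\ge 3$. Let $V=\{\bv_1,\ldots,\bv_{2m}\}$ be its vertices in anti-clockwise order, and let $G_j$ be the edge from $\bv_j$ to $\bv_{j+1}$. A {\it half} is a subset $A$ of $V$ which contains $\bv_1$ and exactly one point of each pair $\pm\bv_j$. Let $\Lambda_A$ be the additive group generated by $A-A$. An edge is {\it inner} for $A$ if its ends are both in $A$ or both in $-A$. If $\Lambda_A$ is a lattice and $G_j$ is inner, let $\ell_j$ be the linear function, unique up to sign, which is constant on $G_j$ and maps $\Lambda_A$ onto $\Z$.

We call $A$ {\it admissible} if $\Lambda_A$ is a lattice and $\ell_j(2\bv_1)$ is rational for every inner edge $G_j$. In that case let $\rho_A$ be the least common denominator of these rational numbers ($\rho_A=1$ if there is no inner edge), and put
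$$k_A=\rho_A\cdot{{\vol(P)}\over{\det(\Lambda_A)}}.$$
This number will turn out to be an integer.

\medskip\noindent
{\bf Theorem 1.} {\it A convex domain other than a parallelogram is a $k$-fold translative tile if and only if it is a centrally symmetric polygon and
$$k=\sum_{A\ {\rm admissible}} n_A\,k_A$$
with non-negative integers $n_A$. It is a $k$-fold lattice tile if and only if it is a centrally symmetric polygon and $k$ is a multiple of a single $k_A$. Consequently, every convex domain $D$ satisfies}
$$\tau(D)=\tau^*(D).$$

\medskip
For small $k$ the answer can be written as a list. Write $\be_j=\bv_{j+1}-\bv_j$, and dilate $P$ so that its area is $k$. An octagon has {\it type} $(p,q,r)$ if
$$|\det(\be_1,\be_2)|=p,\quad |\det(\be_1,\be_3)|=q,\quad |\det(\be_1,\be_4)|=r,$$
and a decagon has {\it type} $(c_1,\ldots,c_5)$ if
$$|\det(\bv_{i+2}-\bv_i,\ \bv_{i+3}-\bv_{i+1})|=c_i,\quad i=1,\ldots,5.$$
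In both definitions the enumeration of the vertices may start anywhere and run in either direction. For fixed $k$, having a given type is an affinely invariant property.

\medskip\noindent
{\bf Theorem 2.} {\it Let $5\le k\le 8$. A convex domain is a $k$-fold translative tile if and only if it is a parallelogram, a centrally symmetric hexagon, or a centrally symmetric octagon or decagon which, dilated to area $k$, has a type in row $k$ of the following table.}

\medskip
\begin{center}
\begin{tabular}{c|l|l}
$k$ & octagons & decagons\\ \hline
$5$ & $(1,1,1)$, $(2,1,1)$ & $(2,2,1,1,1)$\\ \hline
$6$ & $(2,1,1)$, $(2,2,1)$ & $(2,2,1,2,1)$\\ \hline
$7$ & $(1,1,1)$, $(2,1,1)$, $(1,2,1)$, $(3,1,1)$, $(2,2,1)$, & $(2,2,1,3,1)$, $(4,3,1,1,1)$,\\
 & $(4,1,1)$, $(3,2,1)$, $(2,3,1)$, $(3,1,2)$ & $(2,3,3,1,1)$, $(2,4,2,1,1)$\\ \hline
$8$ & $(2,1,1)$, $(2,2,1)$, $(2,1,2)$, $(4,1,1)$, & $(2,2,1,4,1)$, $(3,2,2,2,2)$,\\
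 & $(3,2,1)$, $(2,3,1)$, $(3,1,2)$, $(2,2,2)$, & $(2,4,2,2,1)$, $(2,2,3,3,1)$\\
 & $(2,4,1)$, $(4,1,2)$, $(3,2,2)$ &
\end{tabular}
\end{center}

\medskip\noindent
{\bf Theorem 3.} {\it If $k\le 19$, every convex $k$-fold translative tile of the plane is a $k$-fold lattice tile. The octagon with vertices $\pm(0,-{5\over2})$, $\pm(3,-{5\over2})$, $\pm(3,-{1\over2})$ and $\pm(2,{3\over2})$ is a twenty-fold translative tile but not a twenty-fold lattice tile.}

\medskip\noindent
{\bf Remark 1.} Row 5 is the theorem of Yang and Zong \cite{yz3}. Row 6 does not quite agree with the list of six-fold lattice tiles in \cite{zong6}. The two classes of decagons given there both have type $(2,2,1,2,1)$. The single class of octagons given there has type $(2,1,1)$, once a misprinted sign in its second vertex is corrected. The octagons of type $(2,2,1)$ are missing; the journal version \cite{zong56} also counts three classes of octagons for $k=5,6$ together, where we find four. For a direct check, take
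$$\be_1=(1,0),\quad \be_2=(-1-t,2),\quad \be_3=(t,2),\quad \be_4=(-1-t,1),\qquad -\tfrac23<t<-\tfrac12.$$
This octagon has area $6$ and satisfies Bolle's criterion for $\Z^2$. The determinants of the pairs from $\be_2,\be_3,\be_4$ are $-2-4t$, $1+t$ and $2+3t$, so for irrational $t$ it has no other type in row 6. Our proofs use none of the earlier lists.

\vspace{0.8cm}
\noindent
{\Large\bf 2. Preparation}

\bigskip\noindent
From now on $P$ is a polygon as in the introduction, and indices of vertices and edges are read modulo $2m$. We write
$$\bt_j=\bv_j+\bv_{j+1},\qquad \bw_j=\bv_{j+2}-\bv_j=\be_j+\be_{j+1},\qquad d_{ij}=\det(\be_i,\be_j).$$
Thus $G_j=G_{j+m}+\bt_j$, and $d_{ij}>0$ for $i<j<i+m$. The polygon $P$ is the Minkowski sum of the segments $[-{1\over2}\be_j,{1\over2}\be_j]$, $1\le j\le m$, and we say that it is {\it generated} by $\be_1,\ldots,\be_m$. Hence
$$\vol(P)=\sum_{1\le i<j\le m}d_{ij},\qquad \bt_j=\sum_{1\le i<j}\be_i-\sum_{j<i\le m}\be_i\quad (1\le j\le m).\eqno(1)$$
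Any four vectors of the plane satisfy the Pl\"ucker relation
$$\det(\ba_1,\ba_3)\det(\ba_2,\ba_4)=\det(\ba_1,\ba_2)\det(\ba_3,\ba_4)+\det(\ba_1,\ba_4)\det(\ba_2,\ba_3).\eqno(2)$$

Let $\Lambda_V$ be the group generated by $V-V$. Modulo $\Lambda_A$, the points of $A$ are congruent to $\bv_1$ and those of $-A$ to $-\bv_1$. Therefore
$$\Lambda_V=\Lambda_A+\Z\cdot 2\bv_1.\eqno(3)$$
If $G_j$ is inner for $A$, then $\be_j\in\Lambda_A$ and $\bt_j\equiv\pm2\bv_1$ modulo $\Lambda_A$. If it is not, then $\bt_j\in\Lambda_A$. Let $I(A)$ be the set of $j\in\{1,\ldots,m\}$ for which $G_j$ is inner. It determines $A$. The path $\bv_1,\bv_2,\ldots,\bv_{m+1}$ starts in $A$ and ends in $-A$, so $m-|I(A)|$ is odd. Since $m\ge 3$, the group $\Lambda_A$ spans the plane, and so it is a lattice whenever it is discrete.

If $\Lambda$ is a lattice and $Y$ is a finite multiset, $\Lambda+Y$ denotes the union of the cosets $\Lambda+\by$, $\by\in Y$, with multiplicities added. If $P+\Lambda+Y$ is a multiple tiling, its multiplicity is $|Y|\,\vol(P)/\det(\Lambda)$.

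\medskip
We rely on three known results.

\medskip\noindent
{\bf Lemma 1 (Gravin, Robins and Shiryaev \cite{grs}; see also \cite{liu}).} {\it A convex domain which forms a multiple translative tiling is a centrally symmetric polygon.}

\medskip\noindent
{\bf Lemma 2 (Liu \cite{liu}).} {\it If a convex polygon other than a parallelogram forms a multiple tiling with a discrete multiset $X$, then $X$ is invariant under the translations of some two-dimensional lattice.}

\medskip\noindent
{\bf Lemma 3 (Bolle \cite{boll}, as formulated in \cite{liu}).} {\it Let $\Lambda$ be a lattice. Then $P+\Lambda$ is a multiple tiling if and only if, for each $j$, either $\bt_j\in\Lambda$, or $\be_j\in\Lambda$ and $\bt_j\in\Lambda+\R\be_j$.}

\medskip
The first part of the next lemma is the balance of opposite edges on which \cite{boll} and \cite{kolo} are based. The second part is a counting version of Lemma 3 of Yang \cite{yang}.

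\medskip\noindent
{\bf Lemma 4.} {\it Let $X$ be a non-empty discrete multiset, let $f(\bz)$ be the multiplicity of $\bz$ in $X$, and let $N_j(\bz)$ be the number of $\bx\in X$ with $\bz\in G_j+\bx$. Then $P+X$ is a multiple tiling if and only if $N_j(\bz)=N_{j+m}(\bz)$ for all $j$ and all $\bz\notin V+X$. In this case, for all $j$ and all $\bz\in\E^2$,}
$$f(\bz-\bv_j)+f(\bz+\bv_j)=f(\bz-\bv_1)+f(\bz+\bv_1).\eqno(4)$$

\noindent
{\bf Proof.} The points of $V+X$ and the intersection points of non-parallel edges of the translates form a discrete set $S$. When we cross an edge parallel to $G_j$ at a point $\bz\notin S$, the number of covering translates changes by $\pm(N_j(\bz)-N_{j+m}(\bz))$. Any two points outside $\partial(P)+X$ are joined by a polygonal path which avoids $S$ and crosses edges transversally. So $P+X$ is a multiple tiling if and only if $N_j=N_{j+m}$ outside $S$ for all $j$. On a line parallel to $G_j$, both functions are locally constant outside $V+X$. This proves the first part.

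Now pass through $\bz$ in the direction $\be_j$. The function $N_j$ jumps by $f(\bz-\bv_j)-f(\bz-\bv_{j+1})$, and $N_{j+m}$ jumps by $f(\bz+\bv_{j+1})-f(\bz+\bv_j)$. The jumps are equal, so the left side of (4) is the same for $j$ and $j+1$. \hfill{$\Box$}

\vspace{0.8cm}
\noindent
{\Large\bf 3. Proof of Theorem 1}

\bigskip\noindent
We first treat the tilings which are invariant under one of the groups $\Lambda_A$. Then we show that every multiple tiling is a union of such tilings.

\medskip\noindent
{\bf Lemma 5.} {\it Suppose that $\Lambda_A$ is a lattice and $Y$ is a finite non-empty multiset. Then $P+\Lambda_A+Y$ is a multiple tiling if and only if, for each $j\in I(A)$, the multiset $\ell_j(Y)$ in $\R/\Z$ is invariant under addition of $\ell_j(2\bv_1)$. In this case $A$ is admissible and the multiplicity is an integer multiple of $k_A$.}

\medskip\noindent
{\bf Proof.} Put $X=\Lambda_A+Y$. If $j\notin I(A)$, then $\bt_j\in\Lambda_A$ and so $N_j=N_{j+m}$. If $j\in I(A)$, then $\be_j$ is $g$ times a primitive vector of $\Lambda_A$, for some integer $g\ge 1$. Apart from their ends, the segments $G_j+\Lambda_A$ cover each line $\ell_j=\ell_j(\bv_j)+n$, $n\in\Z$, exactly $g$ times. So for $\bz\notin V+X$ we have
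\begin{align*}
N_j(\bz)&=g\cdot\sharp\{\by\in Y:\ \ell_j(\by)\equiv\ell_j(\bz-\bv_j) \bmod 1\},\\
N_{j+m}(\bz)&=g\cdot\sharp\{\by\in Y:\ \ell_j(\by)\equiv\ell_j(\bz+\bv_j) \bmod 1\}.
\end{align*}
Since $\ell_j(2\bv_j)\equiv\pm\ell_j(2\bv_1)$ modulo $1$, the criterion follows from Lemma 4.

If a finite non-empty multiset in $\R/\Z$ is invariant under addition of $\theta$, it is a union of orbits. Hence $\theta$ is rational and its denominator divides the size of the multiset. Therefore $A$ is admissible, $\rho_A$ divides $|Y|$, and the multiplicity is $(|Y|/\rho_A)k_A$. \hfill{$\Box$}

\medskip\noindent
{\bf Lemma 6.} {\it If $P+\Lambda$ is a $k$-fold lattice tiling, then $\Lambda_A\subseteq\Lambda$ for some half $A$. Every such $A$ is admissible, and $k$ is a multiple of $k_A$. Conversely, if $A$ is admissible, every positive multiple of $k_A$ is a lattice multiplicity of $P$.}

\medskip\noindent
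{\bf Proof.} Taking $\bz=\bv_1$ in (4) gives $f(\bv_1-\bv_j)+f(\bv_1+\bv_j)\ge 1$. So for each $j$ one of $\pm\bv_j$ is congruent to $\bv_1$ modulo $\Lambda$, which yields a half $A$ with $\Lambda_A\subseteq\Lambda$. The second assertion follows from Lemma 5.

Let $A$ be admissible. We may assume that $\Lambda_A=\Z^2$, so that the $\ell_j$, $j\in I(A)$, are linear forms with coprime integer coefficients. Write $\rho=\rho_A$, and let $\rho_j$ be the denominator of $\ell_j(2\bv_1)$. Let $p$ be a prime factor of $\rho$, and let $p^a$ be the largest power of $p$ dividing $\rho$. We construct a point $\by_p\in p^{-a}\Z^2$ such that the denominator of each $\ell_j(\by_p)$ is divisible by the $p$-part of $\rho_j$.

\smallskip\noindent
{\bf Case 1.} {\it The forms $\ell_j$ are all proportional modulo $p$.} Then some $\bu\in\Z^2$ satisfies $p\nmid\ell_j(\bu)$ for all $j\in I(A)$. Take $\by_p=p^{-a}\bu$.

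\smallskip\noindent
{\bf Case 2.} {\it Two of the forms have a determinant $\Delta$ prime to $p$.} Both take integer values at $2\rho\bv_1$, so $2\Delta\rho\bv_1\in\Z^2$ by Cramer's rule. Take $\by_p=(\Delta\rho p^{-a})\cdot2\bv_1$. It has the required property because $\Delta\rho p^{-a}$ is an integer prime to $p$.

\smallskip
Let $\by=\sum_p\by_p$. Then $\rho\by\in\Z^2$, and the denominator of $\ell_j(\by)$ is divisible by $\rho_j$ for each $j\in I(A)$. Hence $\by$ has order exactly $\rho$ modulo $\Z^2$. For $Y=\{{\bf o},\by,\ldots,(\rho-1)\by\}$, the multiset $\ell_j(Y)$ is uniformly distributed on a cyclic subgroup of $\R/\Z$ which contains $\ell_j(2\bv_1)$. By Lemma 5 the lattice $\Lambda=\Z^2+Y$ gives a $k_A$-fold tiling. A lattice containing $\Lambda$ with index $n$ is a union of $n$ translates of $\Lambda$, and so it gives an $nk_A$-fold tiling. \hfill{$\Box$}

\medskip
The next lemma is the key step. It says that the $2^{m-1}$ groups $\Lambda_A$ behave like pairwise coprime moduli in the Chinese remainder theorem.

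\medskip\noindent
{\bf Lemma 7.} {\it For distinct halves $A$ and $B$ we have $\Lambda_A+\Lambda_B=\Lambda_V$. If $\Lambda_V$ is a lattice, the natural map
$$\Lambda_V\longrightarrow\prod_A\Lambda_V/\Lambda_A,$$
where the product is over all halves, is surjective.}

\medskip\noindent
{\bf Proof.} Take $\bu\in A\setminus B$. Then $\bv_1-\bu\in\Lambda_A$ and $\bv_1+\bu\in\Lambda_B$. So $2\bv_1\in\Lambda_A+\Lambda_B$, and the first assertion follows from (3).

Let $\Lambda_V$ be a lattice. By (3), each $\Lambda_V/\Lambda_A$ is a finite cyclic group generated by $2\bv_1$. If a prime $p$ divides its order, let $\phi_A:\Lambda_V\to\Z/p\Z$ be the homomorphism which vanishes on $\Lambda_A$ and has $\phi_A(2\bv_1)=1$. For $\bu\in V$ we have
$$\phi_A(\bv_1-\bu)=\left\{\begin{array}{ll}0,&\bu\in A,\\ 1,&\bu\notin A.\end{array}\right.\eqno(5)$$
If the map were not surjective, its image would lie in a subgroup of some prime index $p$. This would give a non-trivial linear relation among the $\phi_A$ belonging to $p$. So it suffices to show that they are linearly independent.

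Let $\phi_A$ and $\phi_B$ be two of them, and let $\bu\in A\setminus B$. The pair $(\phi_A,\phi_B)$ takes the value $(1,1)$ at $2\bv_1$ and the value $(0,1)$ at $\bv_1-\bu$. So any two are independent. Since $\Lambda_V$ has rank two, a third one would have the form $\phi_C=\alpha\phi_A+\beta\phi_B$. Evaluating at $2\bv_1$ gives $\alpha+\beta=1$, and evaluating at $\bv_1-\bu$ gives $\beta\in\{0,1\}$ by (5). Then $\phi_C$ equals $\phi_A$ or $\phi_B$, which contradicts the independence of any two. Thus at most two $\phi_A$ belong to $p$, and they are independent. \hfill{$\Box$}

\medskip
In the following proof, the use of Fourier coefficients follows \cite{kolo,liu}. The device of subtracting a minimum to split a non-negative function on a product group is familiar from the factorization of cyclic groups; compare de Bruijn \cite{brui}.

\medskip\noindent
{\bf Lemma 8.} {\it Let $P+X$ be a multiple tiling. Then $X$ can be partitioned, as a multiset, into parts $X_A$ indexed by the halves, with the following property. If $X_A$ is not empty, then $\Lambda_A$ is a lattice, $X_A$ is invariant under $\Lambda_A$, and $P+X_A$ is a multiple tiling.}

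\medskip\noindent
{\bf Proof.} By Lemma 2, $X$ is invariant under a lattice $M$. Let $\mathcal{A}$ be the family of the halves $A$ with $\Lambda_A\subseteq\Q M$. For these, $\Lambda_A$ is a lattice commensurable with $M$. Passing to a sublattice, we may assume that $M\subseteq\Lambda_A$ for all $A\in\mathcal{A}$.

The multiplicity function $f$ of $X$ is a finitely supported function on $\E^2/M$. Such a function is determined by its Fourier coefficients
$$\widehat f(\xi)=\sum_{\by\in\E^2/M}f(\by)\,e^{-2\pi i\langle\xi,\by\rangle},\qquad \xi\in M^*,$$
where $M^*$ is the dual lattice. For a group $L$ write $L^\perp=\{\xi\in M^*:\langle\xi,L\rangle\subseteq\Z\}$. By (4), the number $\widehat f(\xi)\cos(2\pi\langle\xi,\bv_j\rangle)$ does not depend on $j$. So if $\widehat f(\xi)\ne0$, then $\langle\xi,\bv_j\rangle\equiv\pm\langle\xi,\bv_1\rangle$ modulo $1$ for all $j$. This means that $\xi\in\Lambda_A^\perp$ for some half $A$.

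We claim that
$$\widehat f(\xi)=0\quad\mbox{for all}\quad\xi\notin U=\bigcup_{A\in\mathcal{A}}\Lambda_A^\perp.\eqno(6)$$
If $A\notin\mathcal{A}$, then $\Lambda_A^\perp$ lies on a line, since two independent vectors in it would force $\Lambda_A\subseteq\Q M$. If $A\in\mathcal{A}$, then $\Lambda_A^\perp$ has finite index in $M^*$. So we can choose a non-zero $\eta\in M^*$ which lies in $\Lambda_A^\perp$ for all $A\in\mathcal{A}$ and is parallel to none of those finitely many lines. Let $\xi\notin U$. No point $\xi+n\eta$, $n\in\Z$, lies in $U$, and only finitely many of these points lie on the lines. Hence $\widehat f(\xi+n\eta)=0$ for all large $n$. As a function of $n$, this is a finite linear combination of sequences $\omega^n$ with distinct $\omega\ne0$. By Vandermonde's determinant it vanishes identically, which proves (6). Since $f\ne0$, it also follows that $\mathcal{A}$ is not empty.

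\smallskip\noindent
{\bf Case 1.} {\it $\mathcal{A}$ consists of one half $A$.} By (6), $f$ and its translates by $\Lambda_A$ have the same Fourier coefficients. So $X$ is invariant under $\Lambda_A$, and we take $X_A=X$.

\smallskip\noindent
{\bf Case 2.} {\it $\mathcal{A}$ contains two halves.} By Lemma 7, $\Lambda_V\subseteq\Q M$. So $\Lambda_V$ is a lattice and all halves belong to $\mathcal{A}$. Let $f_A$ and $f_V$ be the averages of the translates of $f$ over the finite groups $\Lambda_A/M$ and $\Lambda_V/M$. Their Fourier coefficients agree with those of $f$ on $\Lambda_A^\perp$ and $\Lambda_V^\perp$, respectively, and vanish elsewhere. By Lemma 7 we have $\Lambda_A^\perp\cap\Lambda_B^\perp=\Lambda_V^\perp$ for $A\ne B$. Therefore (6) gives
$$f=\sum_Af_A-(2^{m-1}-1)f_V.$$
Absorbing the last term into one of the others, we obtain $f=\sum_Ag_A$, where each $g_A$ is real-valued and invariant under $\Lambda_A$.

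For $\lambda\in\Lambda_V$ and a half $A$, Lemma 7 provides $\lambda_A\in\Lambda_V$ such that $\lambda_A-\lambda\in\Lambda_A$ and $\lambda_A\in\Lambda_B$ for all $B\ne A$. Then
$$g_A(\bz+\lambda)-g_A(\bz)=f(\bz+\lambda_A)-f(\bz).\eqno(7)$$
In each coset of $\Lambda_V$ which meets $X$, choose a point $\bz$ at which $f$ takes its least value on that coset. Fix one half $A_0$, and define on this coset
$$h_A(\bz+\lambda)=g_A(\bz+\lambda)-g_A(\bz)+\left\{\begin{array}{ll}f(\bz),&A=A_0,\\ 0,&A\ne A_0.\end{array}\right.$$
On all other cosets put $h_A=0$. Then $h_A$ is invariant under $\Lambda_A$, and $\sum_Ah_A=f$. By (7) and the choice of $\bz$, the values of $h_A$ are non-negative integers. Let $X_A$ be the multiset with multiplicity function $h_A$.

It remains to show that $F_A(\bz)=\sharp\{\bx\in X_A:\bz\in P+\bx\}$ is constant almost everywhere. Each $F_A$ is invariant under $\Lambda_A$, and $F=\sum_AF_A$ is constant almost everywhere. As in (7), for each $\lambda\in\Lambda_V$ and almost all $\bz$ we have
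$$F_A(\bz+\lambda)-F_A(\bz)=F(\bz+\lambda_A)-F(\bz)=0.$$
So $F_A$ agrees almost everywhere with its average over $\Lambda_V/\Lambda_A$. This average is a finite linear combination of translates of the covering function of $P+\Lambda_V$. All $\bt_j$ belong to $\Lambda_V$, so that function is constant almost everywhere by Lemma 3. Hence $P+X_A$ is a multiple tiling whenever $X_A$ is not empty. \hfill{$\Box$}

\medskip\noindent
{\bf Proof of Theorem 1.} For a parallelogram, $\tau=\tau^*=1$. By Lemma 1 we may therefore assume that the domain is a polygon $P$ with $m\ge3$. The assertion on lattice tiles is Lemma 6. By Lemmas 8 and 5, the multiplicity of any translative tiling has the form $\sum n_Ak_A$. Conversely, each positive number of this form is obtained by superposing lattice tilings. Hence both $\tau(P)$ and $\tau^*(P)$ equal the least $k_A$, or $\infty$ if no half is admissible. \hfill{$\Box$}

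\medskip\noindent
{\bf Remark 2.} Lemmas 5 and 8 together describe all multiple translative tilings by $P$, and not only their multiplicities.

\medskip\noindent
{\bf Remark 3.} The least value of $\tau$ over all centrally symmetric $2m$-gons has order $m^3$, whereas the general lower bound in \cite{yz2} is linear in $m$. Indeed, by Theorem 1 we may assume that $P+\Z^2$ is a $\tau(P)$-fold tiling. By Lemma 3, each edge has a point of ${1\over2}\Z^2$ in its relative interior. These points are the vertices of a convex $2m$-gon in $P$. Andrews \cite{andr} proved that a convex lattice $n$-gon has area at least $cn^3$, with an absolute constant $c>0$. So $\tau(P)=\vol(P)\ge2cm^3$. On the other hand, $m$ pairwise non-parallel integer vectors of length $O(\sqrt m)$ generate a polygon of area $O(m^3)$ which forms a multiple tiling with $\Z^2$.

\vspace{0.8cm}
\noindent
{\Large\bf 4. Proof of Theorem 2}

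\bigskip\noindent
After a linear transformation, a $k$-fold lattice tiling becomes $P+\Z^2$ with $\vol(P)=k$. For such a tiling we fix a half $A$ with $\Lambda_A\subseteq\Z^2$, by Lemma 6, and we write $I=I(A)$. Re-enumerating the vertices at most replaces $A$ by $-A$, and so it changes neither $\Lambda_A$ nor the inner edges. Reductions of the following kind are used in \cite{liu,zong6}.

\medskip\noindent
{\bf Lemma 9.} {\it Let $P+\Z^2$ be a multiple tiling, where $m\ge4$.

\noindent
{\bf 1.} If $j\in I$, then $\be_j\in\Z^2$ and $\be_i\in\Z^2+\R\be_j$ for all $i$. In particular, every $d_{ij}$ is an integer. Deleting the generator $\be_j$ leaves a polygon which forms a multiple tiling with $\Z^2$.

\noindent
{\bf 2.} If neither $G_j$ nor $G_{j+1}$ is inner, then $\bw_j\in\Z^2$. If, moreover, $m\ge5$, deleting $\be_j$ and $\be_{j+1}$ leaves a polygon which forms a multiple tiling with $\Z^2$.}

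\medskip\noindent
{\bf Proof.} If $j\in I$, then $\be_j\in\Lambda_A$, and $\bt_j\equiv\pm2\bv_1$ modulo $\Lambda_A$. By Lemma 3 we have $\bt_j\in\Z^2+\R\be_j$, so (3) gives $\Lambda_V\subseteq\Z^2+\R\be_j$. In the second part, $\bv_j$ and $\bv_{j+2}$ are both in $A$ or both in $-A$, so $\bw_j\in\Lambda_A$. For the deletions we may assume that $j=1$. By (1), the remaining $\bt_i$ change by the integer vector $\be_1$ or $\bw_1$, respectively. So the conditions of Lemma 3 persist. \hfill{$\Box$}

\medskip\noindent
{\bf Lemma 10.} {\it Let $k$ be a positive integer. An octagon $P$ of area $k$ is a $k$-fold lattice tile if and only if it has a type $(p,q,r)$ of integers such that
$$\delta={{\gcd(p+q,\ q+r)}\over{\gcd(p,q,r)}}\quad\mbox{divides}\quad s=k-p-q-r.\eqno(8)$$
This never happens for $k\le4$. For $5\le k\le8$ the types satisfying $(8)$ are, up to reversal, those in the table.}

\medskip\noindent
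{\bf Proof.} After a reflection if necessary, we may compute a type from an anti-clockwise enumeration. Put $\ba=\be_2+\be_3$ and $\bb=\be_3+\be_4$. By (1),
$$\det(\be_1,\ba)=p+q,\qquad\det(\be_1,\bb)=q+r,\qquad\det(\ba,\bb)=d_{23}+d_{24}+d_{34}=s>0.$$

Suppose that $P+\Z^2$ is a $k$-fold tiling. Since $|I|$ is odd, we may assume that $1\in I$. Then $p$, $q$ and $r$ are integers by Lemma 9.

\smallskip\noindent
{\bf Case 1.} $|I|=1$. Then $\ba,\bb\in\Z^2$ by Lemma 9. We may assume that $\be_1=(g,0)$ with a positive integer $g$. The second coordinates $p/g$, $q/g$, $r/g$ of $\be_2$, $\be_3$, $\be_4$ are integers, again by Lemma 9. So $g$ divides $\gcd(p,q,r)$, and $s=\det(\ba,\bb)$ is divisible by $\gcd(p+q,q+r)/g$. This gives (8).

\smallskip\noindent
{\bf Case 2.} $|I|=3$. Then all $d_{ij}$ are integers. Applying $\det(\be_1,\cdot)$ to the identity
$$s\,\be_i=\det(\be_i,\bb)\,\ba+\det(\ba,\be_i)\,\bb,\qquad i=2,3,4,$$
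we find that $\gcd(p+q,q+r)$ divides $sp$, $sq$ and $sr$. This gives (8).

\smallskip
Conversely, assume (8) and put $g=\gcd(p,q,r)$. By a linear map of determinant one we may assume that $\be_1=(g,0)$. The second coordinates of $\ba$ and $\bb$ are then integers with greatest common divisor $\delta$. By (8) there are integer vectors $\ba'$ and $\bb'$ with the same second coordinates and with $\det(\ba',\bb')=s$. The linear map taking $\ba,\bb$ to $\ba',\bb'$ preserves area and the second coordinate, so it fixes $\be_1$. Thus we may assume that $\be_1,\ba,\bb\in\Z^2$. Now $\bt_2=\be_1-\bb$, $\bt_3=\be_1+\ba-\bb$ and $\bt_4=\be_1+\ba$ lie in $\Z^2$, and the second coordinate of $\bt_1$ is an integer. By Lemma 3, $P+\Z^2$ is a $k$-fold tiling.

Reversing the enumeration interchanges $p$ and $r$. The triples with $p\ge r$ and $p+q+r\le7$ are as follows, with $\delta$ as a subscript.
$$\begin{array}{c|l}
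p+q+r& (p,q,r)_\delta\\ \hline
3&(1,1,1)_2\\
4&(2,1,1)_1,\ (1,2,1)_3\\
5&(3,1,1)_2,\ (2,2,1)_1,\ (1,3,1)_4,\ (2,1,2)_3\\
6&(4,1,1)_1,\ (3,2,1)_1,\ (2,3,1)_1,\ (1,4,1)_5,\ (3,1,2)_1,\ (2,2,2)_2\\
7&(5,1,1)_2,\ (4,2,1)_3,\ (3,3,1)_2,\ (2,4,1)_1,\ (1,5,1)_6,\\
&(4,1,2)_1,\ (3,2,2)_1,\ (2,3,2)_5,\ (3,1,3)_4
\end{array}$$
A triple occurs for $k$ exactly when $k-p-q-r$ is a positive multiple of $\delta$. This gives the last two assertions. \hfill{$\Box$}

\medskip\noindent
{\bf Lemma 11.} {\it Let $P$ be a decagon of area $k$.

\noindent
{\bf 1.} If $P+\Z^2$ is a $k$-fold tiling and $I\ne\emptyset$, then $k\ge11$.

\noindent
{\bf 2.} If $k\le 8$ is a positive integer, $P$ is a $k$-fold lattice tile if and only if $k\ge5$ and $P$ has a type in row $k$ of the table.}

\medskip\noindent
{\bf Proof.} Suppose that $I\ne\emptyset$. Since $|I|$ is even, it contains two indices $i<j$. Let $s$ be the area of the hexagon generated by the other three vectors $\be_n$, and put $h_i=\sum_n|d_{in}|$ and $h_j=\sum_n|d_{jn}|$, summed over those three. Then
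$$k=d_{ij}+h_i+h_j+s.$$
By Lemma 9, $d_{ij}$ and all terms of $h_i$ and $h_j$ are positive integers. Hence so is $s$. If $|d_{in}|=|d_{jn}|=1$, then $\be_n$ is parallel to $\be_i+\be_j$ or to $\be_i-\be_j$. This can happen for at most two $n$, so $h_i+h_j\ge7$.

If $d_{ij}=1$, then $\be_i,\be_j$ is a basis of $\Z^2$ and every $\be_n$ is an integer vector. So $s\ge3$ and $k\ge11$. Let $d_{ij}\ge2$. If $s\ge2$, then again $k\ge11$. If $s=1$, delete $\be_j$ or $\be_i$. Lemmas 9 and 10 give $h_i+s\ge5$ and $h_j+s\ge5$, so $k\ge2+4+4+1=11$. This proves the first part.

For any decagon of area $k$, the numbers $c_i=\det(\bw_i,\bw_{i+1})$ are positive, have period five, and form a type of $P$. We have
$$c_3=d_{34}+d_{35}+d_{45},\quad c_5=d_{12}+d_{15}+d_{25},\quad\det(\bw_1,\bw_3)=d_{13}+d_{14}+d_{23}+d_{24}.$$
By (1) and cyclic symmetry,
$$\det(\bw_i,\bw_{i+2})=k-c_{i+2}-c_{i+4}>0.\eqno(9)$$
Since $\det(\bw_1,\bw_4)=\det(\bw_4,\bw_6)$, relation (2) for $\bw_1,\ldots,\bw_4$ reads
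$$(k-c_3-c_5)(k-c_1-c_4)=c_1c_3+c_2(k-c_1-c_3),$$
that is,
$$k^2-k\sum_{i=1}^5c_i+\sum_{i=1}^5c_ic_{i+1}=0.\eqno(10)$$
This is a form of the classical pentagon formula of M\"obius and Gauss.

Suppose that $k$ and all $c_i$ are integers. By (9), all $\det(\bw_i,\bw_j)$ are integers. So the $\bw_i$ generate a lattice whose determinant is the greatest common divisor of these integers, and this lattice is contained in one of determinant one. The latter contains every $\bt_j=-\bw_{j+1}-\bw_{j+3}$, so it gives a $k$-fold tiling by Lemma 3. Conversely, if $P+\Z^2$ is a $k$-fold tiling with $k\le8$, then $I=\emptyset$, and the $c_i$ are integers by Lemma 9. It remains to solve (9) and (10) in positive integers.

Put $x_i=c_i-1\ge0$, $S=\sum x_i$ and $T=\sum x_ix_{i+1}$. Equation (10) and the sum of the five inequalities $c_i+c_{i+2}\le k-1$ become
$$T=(k-2)S-(k^2-5k+5),\qquad 2S\le5(k-3).\eqno(11)$$
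If $x_5$ is the least of the $x_i$, the identity
$$T=(x_1+x_3+x_5)(x_2+x_4)-x_1(x_4-x_5)-x_2x_5\eqno(12)$$
shows that $T\le S^2/4$. For $k\le8$, the solutions of (11) with $0\le T\le S^2/4$ are
$$(k,S,T)=(5,2,1),\ (6,3,1),\ (7,4,1),\ (8,5,1),\ (7,5,6),\ (8,6,7).$$
We determine $x=(x_1,\ldots,x_5)$ up to rotation and reversal.

\smallskip\noindent
{\bf Case 1.} $T=1$. Two neighbouring entries equal $1$, and the entries next to them vanish. So $x=(1,1,0,S-2,0)$, which gives the type $(2,2,1,k-4,1)$.

\smallskip\noindent
{\bf Case 2.} $(S,T)=(5,6)$. Since $(1,1,1,1,1)$ has $T=5$, we may assume that $x_5=0$. By (12), $\{x_1+x_3,x_2+x_4\}=\{2,3\}$ and $x_1x_4=0$. So $x$ is $(3,2,0,0,0)$, $(1,2,2,0,0)$ or $(1,3,1,0,0)$.

\smallskip\noindent
{\bf Case 3.} $(S,T)=(6,7)$. If no entry vanishes, then $x=(2,1,1,1,1)$. Otherwise let $x_5=0$. By (12), either $\{x_1+x_3,x_2+x_4\}=\{2,4\}$ and $x_1x_4=1$, or both sums equal $3$ and $x_1x_4=2$. So $x$ is $(1,3,1,1,0)$ or $(1,1,2,2,0)$.

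\smallskip
Adding $1$ to each entry gives the types in the table. \hfill{$\Box$}

\medskip\noindent
{\bf Lemma 12.} {\it If $m\ge6$, every lattice multiplicity of $P$ is at least $9$.}

\medskip\noindent
{\bf Proof.} We use induction on $m$. By Lemma 11 and the induction hypothesis, a polygon with at least five and fewer than $m$ generators has no lattice multiplicity below $5$. Let $P+\Z^2$ be a $k$-fold tiling.

\smallskip\noindent
{\bf Case 1.} $I\ne\emptyset$. Delete $\be_j$ for some $j\in I$. By (1) and Lemma 9, the area drops by at least $m-1\ge5$, and the remaining area is at least $5$. So $k\ge10$.

\smallskip\noindent
{\bf Case 2.} $I=\emptyset$. Then $m$ is odd and all $\bw_i$ are integer vectors. Delete $\be_i$ and $\be_{i+1}$. The remaining area is at least $5$, and by (1) the area drops by
$$\det(\bw_i,\bw_{i+1})+\det(\bw_i,\bw_{i+3})+\cdots+\det(\bw_i,\bw_{i+m-2}).$$
This is a sum of $(m-1)/2$ positive integers. So $k\ge9$, unless $m=7$ and each term equals $1$ for every $i$. In that case $\det(\bw_i,\bw_{i+2})=\det(\bw_{i+2},\bw_{i+7})=1$ as well. Then (2) for $\bw_1,\ldots,\bw_4$ reads $1=1+1$, which is false. \hfill{$\Box$}

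\medskip\noindent
{\bf Proof of Theorem 2.} Fedorov's tiles are $k$-fold lattice tiles for every $k$. If $m\ge4$, every lattice multiplicity is at least $5$ by Lemmas 10, 11 and 12. So for $k\le8$, Theorem 1 shows that a $k$-fold translative tile is a $k$-fold lattice tile. The same three lemmas then give the list. \hfill{$\Box$}

\medskip\noindent
{\bf Remark 4.} Every type in the table occurs. For an octagon, take $\be_1=(1,0)$, and take $\ba$, $\bb$ with second coordinates $p+q$, $q+r$ and $\det(\ba,\bb)=s$. Take any $\be_3$ with second coordinate $q$ in the open cone spanned by $\ba$ and $\bb$, and put $\be_2=\ba-\be_3$ and $\be_4=\bb-\be_3$.

For a decagon, (10) allows us to choose $\bw_1,\ldots,\bw_4$ with the six determinants prescribed by the $c_i$ and (9). Put $\bw_5=-\bw_1+\bw_2-\bw_3+\bw_4$ and $\bw_{i+5}=-\bw_i$. The remaining determinants then have the prescribed positive values. For any $\be_1$, the rule $\be_{i+1}=\bw_i-\be_i$ gives $\be_6=-\be_1$. If $\det(\be_i,\bw_i)>0$ for all $i$, each $\be_i$ lies strictly between $\bw_{i-1}$ and $\bw_i$, and we obtain a convex decagon of the required type. These five conditions define open half-planes for $\be_1$. Three with cyclically consecutive indices $i,i+1,i+2$ have a common point: take $\be_{i+1}$ to be a small positive multiple of $\bw_i+\bw_{i+1}$. Any other three have positively independent normals, and so they also meet. By Helly's theorem all five have a common point.

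\vspace{0.8cm}
\noindent
{\Large\bf 5. Proof of Theorem 3}

\bigskip\noindent
{\bf Lemma 13.} {\it If $m\ge4$, any two lattice multiplicities $k$ and $k'$ of $P$ have a common divisor greater than one.}

\medskip\noindent
{\bf Proof.} Assume that $\vol(P)=1$. The two lattices have determinants $1/k$ and $1/k'$, and they contain $\Lambda_A$ and $\Lambda_B$, respectively, for some halves $A$ and $B$. It suffices to find a number $0<\theta<1$ such that $k\theta$ and $k'\theta$ are integers.

If $m=4$, choose $i\in I(A)$ and $j\in I(B)$. By Lemma 9 we may take $\theta=|d_{ij}|$ if $i\ne j$, and $\theta=d_{i,i+1}$ if $i=j$.

If $m\ge5$, one of $A\cap B$ and $A\setminus B$ contains three vertices $\bu_1,\bu_2,\bu_3$. Their differences lie in both lattices. Take $\theta=|\det(\bu_2-\bu_1,\bu_3-\bu_1)|>0$. Then
$$\theta\le|\det(\bu_1,\bu_2)|+|\det(\bu_2,\bu_3)|+|\det(\bu_3,\bu_1)|.$$
The right side is the area of the hexagon with vertices $\pm\bu_1,\pm\bu_2,\pm\bu_3$, which is less than $\vol(P)=1$. \hfill{$\Box$}

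\medskip\noindent
{\bf Lemma 14.} {\it If $m\ge4$ and $(k,k')$ is one of $(6,8)$, $(6,9)$, $(6,10)$ and $(8,10)$, then $k$ and $k'$ are not both lattice multiplicities of $P$.}

\medskip\noindent
{\bf Proof.} Suppose that they are, and put $g=\gcd(k,k')\in\{2,3\}$. By Lemma 12, $P$ is an octagon or a decagon.

\smallskip\noindent
{\bf Case 1.} {\it $P$ is a decagon.} By Lemma 11, both lattices contain $\Lambda_A$ for the unique half $A$ without inner edges. By Lemma 6, $k_A$ is a lattice multiplicity which divides $g$. This contradicts $k_A\ge5$.

\smallskip\noindent
{\bf Case 2.} {\it $P$ is an octagon.} Assume that $\vol(P)=1$. By Lemma 10 we may assume that
$$(d_{12},d_{13},d_{14})=(p,q,r)/k,\qquad d_{23}+d_{24}+d_{34}=s/k,$$
where $(p,q,r)$ is in row $k$ of the table. By the same lemma there is an index $j\le 4$ such that all $d_{ij}$ are multiples of $1/k'$. If $j=1$, then $d_{12}$, $d_{13}$ and $d_{14}$ are positive multiples of $1/g$ with sum less than $1$, which is impossible. So $j\ne1$, and $d_{1j}$ is a multiple of $1/g$. Thus one of $p,q,r$ is a multiple of $k/g$. This excludes $(6,8)$ and $(6,10)$, because no octagon type in row 6 has an entry divisible by $3$.

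Two of $d_{23}$, $d_{24}$, $d_{34}$ involve $\be_j$, so $s/k>2/k'$ and hence $s\ge2$. For $(k,k')=(6,9)$ this leaves only the type $(2,1,1)$. For $(8,10)$, where an entry must equal $4$, it leaves only $(4,1,1)$. In both cases $j=2$, $s=2$ and $d_{13}=d_{14}$. Moreover, $d_{23}+d_{24}<2/k\le3/k'$ forces $d_{23}=d_{24}=1/k'$. Then (2) gives
$$d_{12}d_{34}=d_{13}d_{24}-d_{14}d_{23}=0,$$
which is impossible. \hfill{$\Box$}

\medskip\noindent
{\bf Proof of Theorem 3.} Let $P$ be a $k$-fold translative tile with $k\le19$. We may assume that $m\ge4$. By Theorem 1, $k=k_1+\cdots+k_t$ with lattice multiplicities $5\le k_1\le\cdots\le k_t$. Suppose that $k_1$ does not divide some $k_i$. Since $k_1+k_i\le19$, Lemma 13 shows that $(k_1,k_i)$ is one of the four pairs excluded by Lemma 14. Hence $k_1$ divides $k$, and $k$ is a lattice multiplicity by Lemma 6.

The octagon in the theorem is generated by
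$$\be_1=(3,0),\quad\be_2=(0,2),\quad\be_3=(-1,2),\quad\be_4=(-2,1).$$
It has $(d_{12},d_{13},d_{14},d_{23},d_{24},d_{34})=(6,6,3,2,4,3)$, area $24$, and
$$\bt_1=(3,-5),\quad\bt_2=(6,-3),\quad\bt_3=(5,1),\quad\bt_4=(2,4).$$
For $n=2,3$ let $L_n=\{(x,y)\in\Z^2:\ n\mid x+y\}$. The lattice $L_3$ contains $\be_1,\bt_2,\bt_3,\bt_4$ and meets the line $\bt_1+\R\be_1$. The lattice $L_2$ contains $\be_2,\bt_1,\bt_3,\bt_4$ and meets the line $\bt_2+\R\be_2$. By Lemma 3 they give an eight-fold and a twelve-fold tiling, respectively. Superposing them, we obtain a twenty-fold translative tiling.

Dilating the octagon to area $20$ multiplies each $d_{ij}$ by $5/6$. For a twenty-fold lattice tiling, Lemma 10 would therefore require a generator whose determinants with the other three are all divisible by $6$. For the four generators, the absolute values of these determinants are $(6,6,3)$, $(6,2,4)$, $(6,2,3)$ and $(3,4,3)$. So there is no such tiling. \hfill{$\Box$}

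\end{document}
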